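\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{mainthm}[subsubsection]{Main Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\wt}{\widetilde}
\nc{\ol}{\overline}
\nc{\thmref}[1]{Theorem~\ref{#1}}
\nc{\propref}[1]{Proposition~\ref{#1}}
\nc{\lemref}[1]{Lemma~\ref{#1}}
\nc{\secref}[1]{Sect.~\ref{#1}}
\nc{\Shv}{\on{Shv}} \nc{\Nilp}{{\on{Nilp}}} \nc{\Bun}{\on{Bun}}
\nc{\LS}{{\on{LS}}} \nc{\pLS}{{{}'\!\on{LS}}}
\nc{\QCoh}{\on{QCoh}} \nc{\IndCoh}{\on{IndCoh}} \nc{\qLisse}{\on{QLisse}}
\nc{\Rep}{\on{Rep}} \nc{\Sp}{\on{Sp}} \nc{\Poinc}{\on{Poinc}}
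\nc{\Spec}{\on{Spec}} \nc{\RHom}{\on{RHom}} \nc{\Ext}{\on{Ext}}
\nc{\Maps}{\on{Maps}} \nc{\Id}{\on{Id}} \nc{\IC}{\on{IC}} \nc{\pt}{\on{pt}}
\nc{\He}{\on{H}} \nc{\cG}{{\check G}} \nc{\sfe}{\mathsf e}
\nc{\ue}{\underline{\mathsf e}} \nc{\sP}{\mathsf P}
\nc{\bC}{\mathbf C} \nc{\bM}{\mathbf M} \nc{\bN}{\mathbf N} \nc{\bH}{\mathbf H}
\nc{\BA}{\mathbb A} \nc{\BC}{\mathbb C} \nc{\BG}{\mathbb G} \nc{\BL}{\mathbb L}
\nc{\CA}{\mathcal A} \nc{\CB}{\mathcal B} \nc{\CE}{\mathcal E} \nc{\CF}{\mathcal F}
\nc{\CK}{\mathcal K} \nc{\CL}{\mathcal L} \nc{\CO}{\mathcal O} \nc{\CP}{\mathcal P}
\nc{\CU}{\mathcal U} \nc{\CV}{\mathcal V} \nc{\CY}{\mathcal Y}
\nc{\fA}{\mathfrak A} \nc{\fB}{\mathfrak B} \nc{\fD}{\mathfrak D}
\nc{\fM}{\mathfrak M} \nc{\fW}{\mathfrak W} \nc{\fg}{\mathfrak g} \nc{\fu}{\mathfrak u}

\begin{document}

\title[Geometric Langlands via stable maps]
{Geometric Langlands in positive characteristic\\ via stable maps}
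\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaitsgory and Raskin identified the category of $\ell$-adic automorphic sheaves with nilpotent singular support with the part of the spectral category that lives on a union of connected components of the stack of local systems. They showed that all components occur in characteristic $0$, and also for $GL_n$. We give a simpler proof of this theorem. Stable maps reduce the local acyclicity statements to one toric calculation, and an argument with supports of coherent sheaves replaces the compatibility of the Langlands functor with Eisenstein series.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\ssec{What is proved here?}

\sssec{}
Let $X$ be a smooth projective connected curve of genus $g$ over an algebraically closed field $k$, and let $G$ be a connected reductive group. The $\ell$-adic geometric Langlands conjecture was formulated in \cite{AGKRRV1}. It compares sheaves on $\Bun_G$ with nilpotent singular support to ind-coherent sheaves on the stack $\LS^{\on{restr}}_\cG$ of local systems with restricted variation. Gaitsgory and Raskin constructed a functor
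$$\BL^{\on{restr}}_G:\Shv_\Nilp(\Bun_G)\to\IndCoh_\Nilp(\LS^{\on{restr}}_\cG)$$
and proved the following result, which is \cite[Main Theorem 1.3.9]{GR}.

\begin{mainthm} \label{t:main} \hfill

\noindent{\em(i)} The functor $\BL^{\on{restr}}_G$ is an equivalence onto $\IndCoh_\Nilp(\pLS)$, for some union $\pLS$ of connected components of $\LS^{\on{restr}}_\cG$.

\noindent{\em(ii)} Every component occurs in $\pLS$ if $\on{char}(k)=0$.

\noindent{\em(iii)} Every component occurs in $\pLS$ if $G=GL_n$.
\end{mainthm}

We give a new proof of all three parts. Its major inputs are among those of \cite{GR}: the Betti conjecture over $\BC$, the foundations laid in \cite{AGKRRV1,AGKRRV2} and, for (iii), the classical constructions of eigensheaves for $GL_n$. No result of \cite{GR} is assumed.

\sssec{The characteristic}
Like \cite{GR}, we impose the conditions on $\on{char}(k)$ listed in \cite[Sects. 14.4.1 and D.1.1]{AGKRRV1}. They are needed only for the results recalled in \secref{ss:aut}.

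\begin{rem}
The preprint \cite{OAI} shows that every component occurs for any $G$, over $\ol{\mathbb F}_q$ and, under further conditions on the characteristic, over any $k$. It takes \thmref{t:main} as an input. We do not reprove that strengthening.
\end{rem}

\ssec{The methods}

\sssec{}
We keep the outline of \cite{GR}. One lifts $X$ to characteristic $0$ and studies the nearby cycles functor $\Sp$. Two sheaves must be shown to be locally acyclic in mixed characteristic: the kernel $\Delta_!(\ue)$ of the identity functor, and the vacuum Poincar\'e object. Three steps are done differently.

\sssec{}
The first is the acyclicity itself. In \cite{GR} the diagonal is treated by induction over the strata of the Drinfeld--Lafforgue--Vinberg compactification, using local models. The Poincar\'e object requires, in general, separate analyses of its constant terms and of its cuspidal part.

We compactify by stable maps instead. In both cases the compactification is smooth over a stack of line bundles with sections on nodal curves, and on that stack the question is toric.

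\sssec{}
Next, we deduce from the acyclicity of the diagonal that $\Sp$ has a fully faithful \emph{left} adjoint. For this it is enough to know that a certain object has no vanishing cycles. The ``co'' version of the automorphic category and the comparison of duality units are not needed.

\sssec{}
Finally, the left adjoint gives a semi-orthogonal decomposition of the spectral category into two pieces generated by coherent sheaves. Any two non-zero coherent sheaves on one connected component have a common point in their supports, namely the semi-simple local system. It follows that each component lies entirely in one of the pieces.

This replaces the induction on Levi subgroups. With it go the compatibilities of Eisenstein series with $\Sp$ and with $\BL^{\on{restr}}_G$, and the Zastava spaces used to prove them. The existence of $\BL^{\on{restr}}_G$ comes out as a by-product, so we need neither tempered categories nor the derived Satake equivalence.

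\ssec{Sources of the ideas}

The specialization strategy, the role of the diagonal, the statement of \thmref{t:acycl}, the argument of \secref{ss:Hecke} and the reduction steps of \secref{s:char 0} are due to \cite{GR}. The geometry in \secref{ss:compact} comes from the truncatability theorem of \cite{DG}.

Stable maps to flag varieties were used to prove a local acyclicity statement by Campbell \cite{Ca}, over a field and on a suggestion of Gaitsgory. Comparing maps to a variety with maps to a toric stack is a standard device in logarithmic Gromov--Witten theory \cite{AW}; for logarithmic maps to wonderful compactifications see \cite{CZ}. \lemref{l:adjoint} is a variant of an observation of Par\'e \cite[Sect. IV.1, Exercise 4]{ML}.

\ssec{Structure of the paper}

\sssec{}
\secref{s:functor} lists the inputs and proves two facts about the spectral side. \secref{s:char 0} treats characteristic $0$. In \secref{s:Sp} we state four properties of $\Sp$ and derive the theorem from them. They are proved in Sects. \ref{s:constr} and \ref{s:A}, granting the acyclicity theorem, which is the subject of \secref{s:acycl}.

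\sssec{Notations and conventions}
Put $\sfe=\ol{\mathbb Q}_\ell$, with $\ell\neq\on{char}(k)$, and let $\ue$ denote the constant sheaf. For an affine scheme, $\Shv(-)$ is the ind-completion of the bounded constructible category. It is extended to algebraic stacks by smooth descent. The symbol $\otimes$ is the ordinary tensor product. For a morphism $f$ of stacks, $f_!(\CF)$ is the colimit of $(f\circ a)_!\,a^!(\CF)$ over smooth affine charts $a$. The functors $f^*$, $\otimes$, $f_!$ are continuous, and satisfy base change and the projection formula. ``Generate'' means generate under colimits and shifts.

We fix $T\subset B=TN\subset G$, with simple roots $I$ and center $Z_G$. The torus $T$ acts on $\BA^I$ by the simple roots. We also fix a point $x\in X$ and a square root of $\omega_X$. We abbreviate
$$\bC:=\Shv_\Nilp(\Bun_G),\qquad \LS:=\LS^{\on{restr}}_\cG.$$

\section{The Langlands functor} \label{s:functor}

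In this section we collect the results that we quote, and restate the theorem in the form in which it will be proved. For $k=\BC$, everything here applies equally to ind-constructible Betti sheaves.

\ssec{The spectral side}

\sssec{}
Let $\qLisse(X)\subset\Shv(X)$ consist of the objects with ind-lisse cohomology sheaves. An $S$-point $\sigma$ of $\LS$ is a right t-exact symmetric monoidal functor
$$\Rep(\cG)\to\QCoh(S)\otimes\qLisse(X),\qquad V\mapsto V_\sigma.$$
Its fiber at $x$ gives a vector bundle $V_x$ on $\LS$ for every finite-dimensional $V$. The prestack $\LS$ is locally almost of finite type. We use two facts about it, see \cite[Theorem 1.4.5, Sects. 3.6--3.7 and 21.1--21.2]{AGKRRV1}.

\smallskip

\noindent(S1) The connected components of $\LS$ are indexed by semi-simple local systems. All geometric points of a component have the same semi-simplification, and degenerate to it. So every non-empty closed substack of a component contains its semi-simple point.

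\smallskip

\noindent(S2) A component $Z$ is a filtered colimit of quasi-smooth stacks $Z_n=\Spec(A_n)/\cG$, where the $\cG$-torsor is the fiber at $x$. Each $i_n:Z_n\to Z$ is a regular closed embedding and an isomorphism on reduced substacks. The category $\IndCoh_\Nilp(Z)$ is compactly generated, and its compact objects are coherent.

\begin{lem} \label{l:sub LS}
Fix a set of irreducible local systems, and let $\bH\subset\qLisse(X)$ consist of the objects whose cohomology sheaves have all their irreducible subquotients in this set. Then the condition ``$V_\sigma\in\QCoh(S)\otimes\bH$ for all $V$'' defines a union of connected components of $\LS$.
\end{lem}

\begin{proof}
By (S1), the condition holds either at all geometric points of a component $Z$ or at none. In the first case we must check it for every $\sigma:S\to Z$. We may assume that $S$ is of finite type and eventually coconnective. The condition says that $\Gamma(S,\CE\otimes V_\sigma)\in\bH$ for all $\CE\in\QCoh(S)$. This holds for residue fields, and these generate $\QCoh(S)$.
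\end{proof}

The next assertion is the reason why connected components appear in \thmref{t:main}.

\begin{prop} \label{p:support}
Let $Z$ be a connected component of $\LS$, and let $\CA,\CB$ be non-zero compact objects of $\IndCoh_\Nilp(Z)$. Then $\RHom(\CA,V_x\otimes\CB)\neq0$ for some finite-dimensional $V\in\Rep(\cG)$.
\end{prop}

\begin{proof}
Write $\CA=(i_n)_*(M)$ with $M$ coherent, and put $M'=i_n^!(\CB)$. By (S2), $M'$ is coherent and non-zero. View $M$ and $M'$ as equivariant $A_n$-modules. By (S1), their supports share a closed point $z$; let $\sfe_z$ be its residue field.

Suppose that all the complexes in the statement vanish. Summing over the constituents of the regular representation, we get $\RHom_{A_n}(M,M')=0$, and therefore $\RHom_{A_n}(M\otimes_{A_n}\sfe_z,M')=0$. By Nakayama's lemma, $M\otimes_{A_n}\sfe_z$ is a non-zero sum of shifts of $\sfe_z$. So $\RHom_{A_n}(\sfe_z,M')=0$.

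The Koszul complex $\on{Kos}$ on generators of the ideal of $z$ has total cohomology of finite length. Hence $\on{Kos}^\vee\otimes_{A_n}M'=0$, which contradicts Nakayama's lemma for $M'$.
\end{proof}

\ssec{The automorphic side} \label{ss:aut}

\sssec{The spectral action} \label{sss:action}
For a finite set $J$ and $V\in\Rep(\cG)^{\otimes J}$, let
$$\He_V:\Shv(\Bun_G)\to\Shv(\Bun_G\times X^J)$$
be the Hecke functor. It sends $\bC$ to $\bC\otimes\qLisse(X)^{\otimes J}$. Such a system of functors, with its monoidal and fusion constraints, is the same datum as an action of $\QCoh(\LS)$ \cite[Theorems 8.1.4 and 14.3.2]{AGKRRV1}. In particular, a functor that intertwines two such systems is $\QCoh(\LS)$-linear. For a union of components $Z\subset\LS$, we write $\bC_Z$ for the corresponding direct summand of $\bC$.

Every Hecke eigensheaf belongs to $\bC$ \cite[Theorem 14.4.3]{AGKRRV1}.

\sssec{Beilinson's projector} \label{sss:projector}
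For a union of components $Z$, there is an endofunctor $\sP_Z$ of $\Shv(\Bun_G)$ with values in $\bC_Z$, whose restriction to $\bC$ is the projection onto $\bC_Z$. Put $\sP:=\sP_\LS$. We have $\sP_Z\simeq\sP_Z\circ\sP$.

We need only the general shape of its construction. The functor $\sP_Z$ is a colimit of functors
\begin{equation} \label{e:projector}
\CF\mapsto\on{pr}_!(\He_V(\CF)\otimes\CL),\qquad \on{pr}:\Bun_G\times X^J\to\Bun_G.
\end{equation}
Here $\CL\in\qLisse(X)^{\otimes J}$ is obtained, up to a shift, by applying the functor $\Gamma_!(Z,-)$ to a tautological local system. The indexing diagram depends only on $\cG$. The transition maps are assembled from fusion, maps of representations, and the Gysin maps of diagonals.

All of this also holds on $\Bun_G\times\CY$, for any stack $\CY$. See \cite[Sects. 13.1, 13.4 and 15.4]{AGKRRV1}, and \cite[Sect. 1]{AGKRRV2} for parameters and for the expression in terms of $\otimes$ and $\on{pr}_!$.

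\sssec{The K\"unneth formula}
For $\CK\in\Shv(\Bun_G\times\Bun_G)$ and $\CF,\CF'\in\Shv(\Bun_G)$, set
$$\CK\circ\CF:=(p_1)_!(\CK\otimes p_2^*\CF),\qquad
\langle\CF,\CF'\rangle:=\on{C}^\cdot_c(\Bun_G,\CF\otimes\CF').$$
Thus $(\CA\boxtimes\CB)\circ\CF\simeq\CA\otimes\langle\CB,\CF\rangle$.

Let $\Delta$ be the diagonal of $\Bun_G$, and put $\CK_Z:=\sP_Z(\Delta_!\ue)$, the projector acting on the first factor. Base change and the projection formula give
\begin{equation} \label{e:kernel}
\CK_Z\circ\CF\simeq\sP_Z(\CF).
\end{equation}
By \cite[Theorem 16.3.3]{AGKRRV1} (see \cite[Sect. 0.1.5]{AGKRRV2}), $\CK_\LS$ lies in the full subcategory $\bC\otimes\bC$ of $\Shv(\Bun_G\times\Bun_G)$. Applying $\sP_Z$, we get
\begin{equation} \label{e:Kunneth}
\CK_Z\in\bC_Z\otimes\bC.
\end{equation}

\sssec{Compact objects} \label{sss:compact}
On an algebraic stack, the $!$-direct images of constructible sheaves from smooth affine charts are compact generators. So the compact objects of $\Shv(\Bun_G)$ are constructible, and they are exactly the extensions by zero of compact objects on quasi-compact open substacks. See \cite[Appendix F]{AGKRRV1}.

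\ssec{A reformulation of the theorem}

\sssec{} \label{sss:Poinc}
Let $\Bun_{N,\rho(\omega)}$ be the fiber of $\Bun_B\to\Bun_T$ over $\rho(\omega_X)$. We have maps
$$\Bun_G\overset{\mathsf p}\longleftarrow\Bun_{N,\rho(\omega)}/T\overset{\chi}\longrightarrow\BA^I/T,$$
where $\chi$ records the extension classes in $H^1(X,\omega_X)$ attached to the simple roots. Let $\exp\in\Shv(\BA^I/T)$ be the $*$-direct image of $\sfe$ along the point $(1,\dots,1):\pt\to\BA^I/T$, with a fixed shift whose value plays no role here. The vacuum Poincar\'e object of \cite[Sect. 3.3]{GLC1} is
$$\Poinc:=\mathsf p_!\,\chi^*(\exp).$$

\sssec{}
Let $\Xi:\QCoh(\LS)\to\IndCoh_\Nilp(\LS)$ be the standard $\QCoh(\LS)$-linear embedding, called $\mathbf u^{\on{spec}}$ in \cite{GR}. By definition, $\BL^{\on{restr}}_G$ is the continuous functor with the following two properties:
\begin{itemize}
\item it sends compact objects to objects that are bounded below;
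\item $\Xi^R\circ\BL^{\on{restr}}_G$ is right adjoint to the functor $\CE\mapsto\CE\star\sP(\Poinc)$.
\end{itemize}
There is at most one such functor, because $\Xi^R$ is fully faithful on bounded below objects. We do not assume that it exists.

\sssec{}
Let $\pLS\subset\LS$ be a union of components. By a \emph{normalized equivalence on $\pLS$} we mean a $\QCoh(\LS)$-linear equivalence
$$\Lambda:\IndCoh_\Nilp(\pLS)\to\bC\quad\text{such that}\quad\Lambda(\Xi(\CO_\pLS))\simeq\sP(\Poinc).$$

\begin{lem} \label{l:normalized}
If $\Lambda$ is a normalized equivalence, then $\BL^{\on{restr}}_G$ exists, and equals $\Lambda^{-1}$ followed by the inclusion into $\IndCoh_\Nilp(\LS)$.
\end{lem}

\begin{proof}
This composite sends compact objects to coherent ones. By linearity, we have $\CE\star\sP(\Poinc)\simeq\Lambda(\Xi(\CE)|_\pLS)$. Passing to right adjoints gives the second property.
\end{proof}

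So our task is to construct normalized equivalences.

\section{Proof of the theorem in characteristic zero} \label{s:char 0}

In this section we transfer the Betti theorem to $\ell$-adic sheaves.

\ssec{Change of sheaf theory}

\sssec{}
Let $\kappa:\Shv_1(-)\to\Shv_2(-)$ be one of the following:
\begin{itemize}
\item[(a)] pullback along an extension of algebraically closed fields of characteristic $0$;
\item[(b)] for $k=\BC$, the functor from \'etale sheaves to ind-constructible Betti sheaves with coefficients in $\sfe$.
\end{itemize}
It is continuous and fully faithful, and commutes with the standard operations \cite[Sect. 6.1]{BBD}. So it intertwines the Hecke functors and preserves $\Poinc$. It preserves compactness by \secref{sss:compact}, and reflects it by full faithfulness.

\sssec{}
In case (a), $\kappa$ is an equivalence on lisse sheaves on $X$, so $\LS_1=\LS_2$. In case (b), its image consists of the local systems that admit a lattice over the ring of integers of a finite extension of $\mathbb Q_\ell$. This class is closed under subquotients and extensions. By \lemref{l:sub LS}, in both cases $Z:=\LS_1$ is a union of components of $\LS_2$.

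\begin{prop} \label{p:compare}
The functor $\kappa$ induces a $\QCoh(Z)$-linear equivalence $\bC_1\to(\bC_2)_Z$, which sends $\sP(\Poinc)$ to $\sP_Z(\Poinc)$.
\end{prop}

\begin{proof}
By \secref{sss:projector}, $\kappa\circ\sP\simeq\sP_Z\circ\kappa$. So $\kappa$ sends $\bC_1$ to $(\bC_2)_Z$ and acts on the Poincar\'e object as claimed. It is linear by \secref{sss:action}. Only essential surjectivity remains.

Let $\CK\in\bC_1\otimes\bC_1$ be the kernel of $\sP$ in the first theory, so that $\kappa(\CK)\simeq\CK_Z$. For $\CF\in(\bC_2)_Z$ we have $\CF\simeq\kappa(\CK)\circ\CF$ by \eqref{e:kernel}. Hence $\CF$ lies in the subcategory generated by the objects $\kappa(\CA)\otimes\langle\kappa(\CB),\CF\rangle$ with $\CA,\CB\in\bC_1$. These belong to $\kappa(\bC_1)$, which is closed under colimits.
\end{proof}

\ssec{Conclusion}

Together with \lemref{l:normalized}, the following gives \thmref{t:main} in characteristic $0$.

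\begin{thm} \label{t:char 0}
If $\on{char}(k)=0$, there is a normalized equivalence on all of $\LS$. Moreover, the embedding $\bC\hookrightarrow\Shv(\Bun_G)$ preserves compactness.
\end{thm}

\begin{proof}
For ind-constructible Betti sheaves over $\BC$, the first assertion is the restricted Betti form of the geometric Langlands theorem: see \cite{GLC5} and \cite[Theorem 3.5.6]{GLC1}. The second is \cite[Theorem 16.4.10]{AGKRRV1}.

Case (b) of \propref{p:compare} gives both assertions for \'etale sheaves over $\BC$. By case (a), they hold over a field if and only if they hold over an algebraically closed extension of it. Our data are defined over a countable algebraically closed subfield of $k$, and that subfield embeds into $\BC$.
\end{proof}

\section{The specialization functor} \label{s:Sp}

From now on $\on{char}(k)>0$. In this section we list what is needed from specialization, and deduce the theorem.

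\ssec{The four properties}

\sssec{}
Let $R_0$ be the ring of Witt vectors of $k$, let $K$ be an algebraic closure of its fraction field, and let $R\subset K$ be the integral closure of $R_0$. It is a valuation ring with residue field $k$.

Lift $X$, $x$ and the split group $G$ to $R_0$. The square root of $\omega_X$ lifts to $R$, since square roots form a finite flat scheme. The subscripts $k$, $R$, $K$ will indicate the base.

\sssec{}
Lisse sheaves on $X_k$ extend uniquely to $X_R$. Their restriction to $X_K$ is fully faithful by smooth base change, and its image is closed under subquotients because $\pi_1(X_K)\to\pi_1(X_k)$ is surjective. By \lemref{l:sub LS}, $\LS_k$ is a union of components of $\LS_K$. We denote by
$$\bC'\subset\bC_K,\qquad\sP',\qquad\CK'$$
the summand, the projector and the kernel over $K$ attached to this union. \thmref{t:char 0} gives a $\QCoh(\LS_k)$-linear equivalence
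\begin{equation} \label{e:generic}
\IndCoh_\Nilp(\LS_k)\simeq\bC',\qquad\Xi(\CO)\mapsto\sP'(\Poinc_K).
\end{equation}

\begin{thm} \label{t:Sp}
There is a continuous functor $\Sp:\bC'\to\bC_k$ such that:

\smallskip

\noindent{\em(A)} it has a fully faithful left adjoint;

\noindent{\em(B)} it is $\QCoh(\LS_k)$-linear;

\noindent{\em(C)} it sends $\sP'(\Poinc_K)$ to $\sP_k(\Poinc_k)$;

\noindent{\em(D)} it sends compact objects to objects that are compact in $\Shv(\Bun_{G,k})$, and hence in $\bC_k$.
\end{thm}

We grant this theorem for the rest of the section.

\ssec{Proof of part (i)}

\sssec{}
Let $\bN\subset\bC'$ be the kernel of $\Sp$, and let $\bM$ be the essential image of $\Sp^L$. By (A), $\bM$ is the left orthogonal of $\bN$, and $\Sp$ restricts to an equivalence $\bM\to\bC_k$. Every $\CF\in\bC'$ fits into a functorial triangle
$$\Sp^L\Sp(\CF)\to\CF\to\CF_\bN,\qquad\CF_\bN\in\bN.$$

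The functor $\Sp^L$ preserves compactness, since $\Sp$ is continuous. So by (D), all three terms are compact when $\CF$ is. Therefore both $\bM$ and $\bN$ are generated by objects that are compact in $\bC'$.

\sssec{}
Let $Z$ be a component of $\LS_k$. Since $\bM$ and $\bN$ are closed under direct summands, the categories $\bM\cap\bC'_Z$ and $\bN\cap\bC'_Z$ are again generated by compact objects of $\bC'$, and together they generate $\bC'_Z$. The second is stable under the functors $V_x\star-$, by (B). By \eqref{e:generic} and \propref{p:support}, one of the two is zero.

\sssec{}
Thus each $\bC'_Z$ is contained in $\bM$ or in $\bN$. Let $\pLS$ be the union of the components of the first kind. Then $\Sp$ is an equivalence $\bC'_\pLS\to\bC_k$, and it kills the complementary summand. By (B) and (C), its composite with \eqref{e:generic} is a normalized equivalence on $\pLS$. Now apply \lemref{l:normalized}.

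\qed[\thmref{t:main}(i)]

\begin{rem}
Every compact object of $\bC_k$ is thus the image of a compact object of $\bC'$. By (D), the embedding $\bC_k\hookrightarrow\Shv(\Bun_{G,k})$ preserves compactness. This recovers \cite[Theorem 1.1.7]{GR}.
\end{rem}

\ssec{Proof of part (iii)}

\sssec{}
Let $G=GL_n$. Let $\sigma=\sigma_1\oplus\dots\oplus\sigma_r$ with $\sigma_i$ irreducible of rank $n_i$, and let $Z$ be its component. By (i), it is enough to find a non-zero object of $(\bC_k)_Z$.

Let $P$ be the standard parabolic with Levi quotient $M=\prod GL_{n_i}$. By \cite{FGV,Ga}, each $\sigma_i$ has a non-zero constructible Hecke eigensheaf. Let $\CF_M$ be the external product of these. By \cite[Sect. 2.3]{BG} (see also \cite{FH}), the compactified Eisenstein series
$$\CF:=\wt{\mathsf p}_!\bigl(\IC\otimes\,\wt{\mathsf q}^*(\CF_M)\bigr),\qquad
\Bun_G\overset{\wt{\mathsf p}}\longleftarrow\wt{\Bun}_P\overset{\wt{\mathsf q}}\longrightarrow\Bun_M,$$
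is a Hecke eigensheaf for $\sigma$.\footnote{We use only that the isomorphisms $\He_V(\CF)\simeq\CF\boxtimes V_\sigma$ are functorial in $V$ and compatible with tensor products in the homotopy category. The paper \cite{BG} is written over a finite field, but this result is geometric and its proof applies over any algebraically closed field.} In particular, $\CF\in\bC_k$.

\sssec{}
We check that $\CF\neq0$. Let $(E_1,\dots,E_r)$ be a point where $\CF_M$ has a non-zero stalk. By the Hecke property for the determinants, we may replace $E_i$ by $E_i(d_ix)$ with $d_1\gg\dots\gg d_r$. Then each $E_1\oplus\dots\oplus E_i$ is a step of the Harder--Narasimhan filtration of $E=\bigoplus E_i$. So every other subbundle of the same rank has smaller degree.

Consider the open and closed part of $\wt{\Bun}_P$ with the same degrees as this flag. A point of it over $E$ saturates to a flag of subbundles of at least these degrees, with equality only if the point lies in $\Bun_P$. So the given flag is the only such point. The stalk of $\CF$ at $E$ therefore has a shift of the chosen stalk of $\CF_M$ as a direct summand.

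\sssec{}
We check that $\CF$ is supported on $Z$. Let $V$ be the standard representation. For $\gamma\in\pi_1(X,x)$, the function $\on{tr}_\gamma$ on $\LS_k$ acts on $\CF$ as the excursion operator
$$\CF\to\He_{V\boxtimes V^*}(\CF)|_{(x,x)}\overset{(\gamma,1)}\longrightarrow\He_{V\boxtimes V^*}(\CF)|_{(x,x)}\to\CF,$$
that is, as the scalar $\on{tr}\sigma(\gamma)$. Semi-simple local systems are determined by their characters. So on any component other than $Z$, the function $\on{tr}_\gamma-\on{tr}\sigma(\gamma)$ is invertible for some $\gamma$, and the corresponding summand of $\CF$ vanishes.

\qed[\thmref{t:main}(iii)]

\section{Construction of the specialization functor} \label{s:constr}

In this section we define $\Sp$ and prove Properties (B), (C) and (D).

\ssec{Acyclic sheaves}

\sssec{}
Let $\CY$ be an algebraic stack locally of finite presentation over $R$, and let $j:\CY_K\to\CY$ be the open embedding. If $\CY$ is an affine scheme, $j_*$ is an equivalence from constructible sheaves on $\CY_K$ to constructible sheaves on $\CY$ that are universally locally acyclic over $R$ \cite[Theorem 4.1]{HS}. For any $\CY$ we obtain a continuous fully faithful functor
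$$j_*:\Shv(\CY_K)\to\Shv(\CY),\qquad\CF\mapsto\wt\CF.$$
We call the objects of its essential image \emph{acyclic}.

For $\CF\in\Shv(\CY_K)$ and $\CF'\in\Shv(\CY)$, put
$$\Sp(\CF):=\wt\CF|_{\CY_k},\qquad\Phi(\CF'):=\on{Cone}\bigl(\CF'_k\to\Sp(\CF'_K)\bigr).$$
These are the nearby and vanishing cycles, and $\CF'$ is acyclic if and only if $\Phi(\CF')=0$.

\sssec{}
We use the following standard facts \cite{HS}. Acyclicity is local in the smooth topology. It is preserved by colimits, external products, direct images along proper representable maps, and tensor products with lisse sheaves.\footnote{The last assertion extends to objects of $\qLisse$ by truncation: for $\CF$ constructible on a chart, the functor $\CL\mapsto\Phi(\CF\otimes\CL)$ has bounded cohomological amplitude.} The functor $\Sp$ preserves constructibility and perversity, and commutes with Verdier duality.

\begin{lem} \label{l:contr}
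Let $q:W\to V$ be a map of finitely presented affine $R$-schemes. Suppose that $\CO(W)$ is non-negatively graded with degree zero part $\CO(V)$, and let $\iota:V\to W$ be the zero section. Then $\iota^*$ commutes with $\Sp$ and $\Phi$ on $\BG_m$-equivariant sheaves.
\end{lem}

\begin{proof}
By the contraction principle, $q_*\to\iota^*$ is an isomorphism on equivariant sheaves, and $q_*$ commutes with $j_*$. See \cite{Ri} for this principle over a general base; the lemma is a case of Theorem 3.3 there.
\end{proof}

\begin{lem} \label{l:toric}
Let $H$ be a split torus over $R$, let $Q$ be a finitely generated monoid of characters of $H$, and let $h:H\to\Spec R[Q]$ be the natural map. Then $h_!(\ue)$ is acyclic.
\end{lem}

\begin{proof}
Over the open orbit, $h$ is a surjection of split tori. It is the composite of a projection and an isogeny, so the assertion holds there.

The other orbits correspond to the proper faces $Q'\subset Q$. Choose a cocharacter of $H$ that vanishes on $Q'$ and is positive on $Q\smallsetminus Q'$. It contracts the open subscheme $\Spec R[Q-Q']$ onto the orbit of $Q'$. The restriction of $h_!(\ue)$ to this orbit is zero. By \lemref{l:contr}, so is the restriction of $\Phi(h_!\ue)$.
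\end{proof}

\begin{lem} \label{l:push}
Let $f:\CY'\to\CY$ be, locally on $\CY$, either {\em(a)} a disjoint union of proper morphisms with finite diagonal, or {\em(b)} a gerbe banded by $Z_G$. Then $f_!$ preserves acyclicity.
\end{lem}

\begin{proof}
We may assume that $\CY$ is affine, and that $\CY'$ is proper over it in case (a) and equals $\CY\times\pt/Z_G$ in case (b). It suffices to find a representable surjection $a:\CY''\to\CY'$ of finite presentation such that $a_!$ and $(f\circ a)_!$ preserve acyclicity. Indeed, $a_K^!$ is then conservative, so the objects $a_!(\wt\CF)$ generate the acyclic sheaves on $\CY'$.

In case (a), take a finite surjection from a scheme \cite[Theorem 2.7]{EHKV}. In case (b), take the trivial section. Then $f\circ a$ is the identity, and $a_!$ is the external product with the $!$-direct image of $\sfe$ along $\pt\to\pt/Z_G$. That sheaf is acyclic: pull it back to the smooth cover $T/Z_G$ and apply \lemref{l:toric}.
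\end{proof}

\ssec{Hecke functors and Property (B)} \label{ss:Hecke}

\sssec{}
Let $\lambda$ be a dominant coweight. On the affine Grassmannian, $\Sp(\IC_{\lambda,K})$ is an equivariant perverse sheaf, hence semi-simple, and it has $\IC_{\lambda,k}$ as a summand. By properness, its total cohomology has dimension $\dim V^\lambda$. So it equals $\IC_{\lambda,k}$.

The sheaves $\wt{\IC}_\lambda$ inherit equivariance under the arc group and under changes of coordinate. They therefore define Hecke functors over $R$, on $\Bun_G\times\CY$ for any $\CY$. These functors preserve acyclicity. Indeed, for one leg, $\He_{V^\lambda}(\CF)$ is the proper direct image of a sheaf which is smooth-locally $\CF\boxtimes\ue_X\boxtimes\wt{\IC}_\lambda$, and the functors with several legs are iterates of these.

\sssec{}
For the same reason, all the sheaves that enter the convolution and fusion constraints are acyclic. So these constraints extend uniquely from $K$ to $R$. Over $k$ they restrict to the usual ones, fusion being determined by its restriction away from the diagonals. The resulting automorphism of $\cG$ fixes every $V^\lambda$, so it is inner and can be ignored.

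Thus the whole system of Hecke functors exists over $R$, and restricts to the usual systems over $K$ and $k$. In particular, $\Sp$ intertwines these two systems.

\sssec{}
In the diagram \eqref{e:projector} that defines $\sP_k$, replace each $\CL$ by its extension to $X_R^J$, and use the Hecke functors over $R$. The colimit is an endofunctor $\sP_R$ of $\Shv(\Bun_{G,R}\times\CY)$. It preserves acyclicity, and it restricts to $\sP_k$ over $k$ and to $\sP'$ over $K$. Hence
\begin{equation} \label{e:Sp P}
\Sp\circ\,\sP'\simeq\sP_k\circ\Sp.
\end{equation}
So $\Sp$ sends $\bC'$ to $\bC_k$. This is the functor of \thmref{t:Sp}.

The Hecke functors send $\bC'$ to $\bC'\otimes\qLisse(X_k)^{\otimes J}$, where specialization acts as $\Sp\otimes\Id$. Property (B) now follows from \secref{sss:action}.

\ssec{Property (C)}

\sssec{}
Up to a shift, the Verdier dual of $\exp$ is the $!$-direct image of $\sfe$ along $\pt\to\BA^I/T$. Over $R$ this direct image is acyclic, by \lemref{l:toric} for $T\to\BA^I$. Therefore $\Sp(\exp_K)\simeq\exp_k$.

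Put $\exp_R:=\wt{\exp_K}$, and define $\Poinc_R$ by the formula of \secref{sss:Poinc}. By base change, its fibers are $\Poinc_K$ and $\Poinc_k$. The following theorem will be proved in \secref{s:acycl}.

\begin{thm} \label{t:acycl}
The following sheaves are acyclic:

\noindent{\em(a)} $\Delta_!(\ue)\in\Shv(\Bun_{G,R}\times\Bun_{G,R})$;

\noindent{\em(b)} $\Poinc_R\in\Shv(\Bun_{G,R})$.
\end{thm}

Part (b) gives $\Sp(\Poinc_K)\simeq\Poinc_k$. Together with \eqref{e:Sp P}, this is Property (C).

\ssec{Property (D)} \label{ss:compact}

By the last assertion of \thmref{t:char 0}, it suffices to prove the following.

\begin{prop} \label{p:compact}
If $\CF\in\Shv(\Bun_{G,K})$ is compact, then so is $\Sp(\CF)\in\Shv(\Bun_{G,k})$.
\end{prop}

\sssec{}
We first show that the stalks of $\Sp(\CF)$ vanish outside a quasi-compact open substack. The sheaf $\CF$ lives on finitely many components of $\Bun_G$, and we discard the others. Choose $h\geq0$ such that $\CF$ vanishes at every bundle $\CP$ with $\dim H^0(\fg_\CP)>h$.

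For a $B$-bundle and a root $\beta$, let $L_\beta$ be the associated line bundle. By reduction theory \cite[Sect. 2.2]{Ha}, there is a constant $c$ such that every $G$-bundle $\CP$ on $X_k$ has a $B$-reduction with $\deg L_\alpha\geq-c$ for all $\alpha\in I$. Choose $d$ so large that, for such a reduction, $\deg L_\alpha>d$ implies $\deg L_\beta>2g+h$ for every positive root $\beta$ involving $\alpha$.

The reductions with all $\deg L_\alpha$ in $[-c,d]$ lie in finitely many components of $\Bun_B$, so they form a bounded family. It remains to show that $\Sp(\CF)$ vanishes at $\CP$ if $\deg L_\alpha>d$ for some $\alpha\in I$.

\sssec{}
Let $P=MU$ be the maximal parabolic attached to $\alpha$, let $P^-=MU^-$ be its opposite, and let $\CP_M$ be the induced $M$-bundle. The bundles $\fu_{\CP_M}$ and $\fu^-_{\CP_M}$ are extensions of the above $L_\beta$ and of their inverses, respectively. So
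\begin{equation} \label{e:deep}
H^1(\fu_{\CP_M})=0,\qquad H^0(\fu^-_{\CP_M})=0,\qquad\chi(X,\fu_{\CP_M})>h.
\end{equation}
By the first condition, $\CP$ is induced from $\CP_M$. Let $V\to\Bun_{M,R}$ be a smooth affine chart through $\CP_M$ on which \eqref{e:deep} holds, and put $W:=V\times_{\Bun_M}\Bun_{P^-}$.

The first condition implies that $W\to\Bun_G$ is smooth. The second implies that $W\to V$ is a tower of torsors under vector bundles. A central cocharacter of $M$ with positive weights on $\fu^-$ acts on $W$ over $V\times\Bun_G$, and contracts it onto the section $V$ of split bundles. Hence \lemref{l:contr} gives
$$\Sp(\CF)|_{V_k}\simeq\Sp(\CF|_{V_K}).$$
The right-hand side is zero by the third condition.

\sssec{}
So $\CF$ and $\Sp(\CF)$ are extended by zero from the fibers of a quasi-compact open $\CU\subset\Bun_{G,R}$, and we may assume that $\CF|_{\CU_K}$ is compact. It remains to see that $\Sp$ preserves compactness on $\CU$.

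Write $\CU=Y/GL_m$ for a scheme $Y$, with projection $\pi:Y\to\CU$. The sheaf $\pi_!(\ue)$ is lisse, by the Bruhat decomposition. Over either field, the objects
$$\CF'\otimes\pi_!(\ue)\simeq\pi_!\pi^*(\CF'),\qquad\CF'\text{ constructible},$$
are compact. They also generate: if $\CF''$ is right orthogonal to them, then it is right orthogonal to $\pi_!\pi^*(\CF'')$, and so $\pi^*(\CF'')=0$. Finally, $\Sp(\CF'\otimes\pi_!\ue)\simeq\Sp(\CF')\otimes\pi_!\ue$ is again of this form.

\qed[\propref{p:compact}]

\section{Proof of Property (A)} \label{s:A}

In this section we deduce Property (A) from \thmref{t:acycl}(a).

\ssec{A criterion}

\begin{lem} \label{l:adjoint}
Let $F:\bC_1\to\bC_2$ and $\Theta:\bC_2\to\bC_1$ be functors between cocomplete DG categories. Suppose that there are an isomorphism $\eta:\Id\to F\Theta$ and a natural transformation $\varepsilon:\Theta F\to\Id$ such that $F(\varepsilon)$ is invertible. Then $F$ has a fully faithful left adjoint.
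\end{lem}

No compatibility between $\eta$ and $\varepsilon$ is required.

\begin{proof}
Fix $a\in\bC_2$, and consider the following maps, natural in $b\in\bC_1$:
$$\Maps(a,Fb)\xrightarrow{\,f\mapsto\varepsilon_b\circ\Theta(f)\,}\Maps(\Theta a,b)
\xrightarrow{\,f'\mapsto F(f')\circ\eta_a\,}\Maps(a,Fb).$$
Their composite is $f\mapsto F(\varepsilon_b)\circ\eta_{Fb}\circ f$, which is an isomorphism. So $\Maps(a,F-)$ is a retract of a corepresentable functor. It is therefore corepresented by an object $F^La$, and the second arrow is induced by a split monomorphism $m:F^La\to\Theta a$.

Evaluating the second arrow on the identity of $\Theta a$, we find that the composite of the unit $a\to FF^La$ with $F(m)$ is $\eta_a$. So the split monomorphism $F(m)$ is also a split epimorphism. Hence it is invertible, and then so is the unit.
\end{proof}

\ssec{Verification}

\sssec{}
The operations $\circ$ and $\langle-,-\rangle$ make sense over $R$, the latter with values in $\Shv(\Spec R)$. Put $\CK_R:=\sP_R(\Delta_!\ue)$. Its fibers are $\CK'$ and the kernel $\CK_k$ of $\sP_k$. By \thmref{t:acycl}(a), it is acyclic. Thus
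\begin{equation} \label{e:Sp kernel}
\wt{\CK'}\simeq\CK_R,\qquad\Sp(\CK')\simeq\CK_k.
\end{equation}

By \eqref{e:Kunneth}, $\CK'$ lies in $\bC'\otimes\bC_K$. So we can define
$$\Theta:\bC_k\to\bC',\qquad\Theta(\CF):=\bigl(\Id\otimes\langle\Sp(-),\CF\rangle\bigr)(\CK').$$
Since $\Sp$ commutes with external products, we obtain the isomorphism $\eta$:
$$\Sp\Theta(\CF)\simeq\Sp(\CK')\circ\CF\simeq\CK_k\circ\CF\simeq\sP_k(\CF)\simeq\CF.$$

\sssec{}
Now let $\CF\in\bC'$. For $\CB\in\bC_K$, the sheaf $\langle\wt\CB,\wt\CF\rangle$ on $\Spec R$ gives a triangle
$$\langle\Sp(\CB),\Sp(\CF)\rangle\to\langle\CB,\CF\rangle\to\Phi\langle\wt\CB,\wt\CF\rangle,$$
which is functorial and continuous in both variables. Apply it to the second factor of $\CK'$. As $\CK'\circ\CF\simeq\CF$, the result is a functorial triangle
\begin{equation} \label{e:counit}
\Theta\Sp(\CF)\overset{\varepsilon}\to\CF\to\bigl(\Id\otimes\Phi\langle\wt{(-)},\wt\CF\rangle\bigr)(\CK').
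\end{equation}

\sssec{}
It remains to show that $\Sp$ kills the third term. For $\CA\in\bC'$ and $\CE\in\Shv(\Spec R)$, we have $\Phi(\wt\CA\otimes\CE)\simeq\Sp(\CA)\otimes\Phi(\CE)$. Hence, functorially in $\CA$ and $\CB$,
$$\Sp(\CA)\otimes\Phi\langle\wt\CB,\wt\CF\rangle\simeq
\Phi\bigl((\wt\CA\boxtimes\wt\CB)\circ\wt\CF\bigr)\simeq
\Phi\bigl(\wt{\CA\boxtimes\CB}\circ\wt\CF\bigr).$$
This is an isomorphism of continuous functors on $\bC'\otimes\bC_K$. Evaluate it on $\CK'$ and use \eqref{e:Sp kernel}. We find that $\Sp$ sends the third term of \eqref{e:counit} to
$$\Phi(\CK_R\circ\wt\CF)\simeq\Phi(\sP_R(\wt\CF)).$$
This vanishes, because $\sP_R$ preserves acyclicity. So \lemref{l:adjoint} applies.

\qed[Property (A)]

\section{Proof of the acyclicity theorem} \label{s:acycl}

In this section we prove \thmref{t:acycl}. Both parts will be reduced to \propref{p:model}. The stacks below that do not involve $\rho(\omega_X)$ are constructed over $R_0$; sheaves always live on their base change to $R$.

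\ssec{Nodal curves}

\sssec{}
Let $\fM$ be the stack of connected projective nodal curves $C$ of genus $g$ with a map $c:C\to X$ of degree one. Such a curve is a copy of $X$ with trees of rational curves attached, so $Rc_*\CO_C=\CO_X$. Put $\omega_{C/X}:=\omega_C\otimes c^*\omega_X^{-1}$.

The stack $\fM$ is smooth over $R_0$, and the nodes can be smoothed independently (cf. \cite[Propositions 2.4.1 and 4.4.1]{Ca}). To see this, note that the cotangent complex $L_{C/X}$ is supported on $C'=c^{-1}(X')$ for some affine open $X'\subset X$. We have $H^1(C',c^*T_X)=0$ and $\Ext^2(\Omega_{C'},\CO)=0$. So the obstruction space $\Ext^2(L_{C/X},\CO)$ vanishes. Moreover, $\Ext^1(L_{C/X},\CO)$ surjects onto $\Ext^1(\Omega_{C'},\CO)$, and hence onto the sum of the deformation spaces of the nodes.

\sssec{} \label{sss:chart}
Let $C_0\in\fM(k)$ have $m$ nodes. By the above, there are a smooth affine chart $S\to\fM$ through $C_0$ and a smooth map $(t_1,\dots,t_m):S\to\BA^m$ with the following property: near the $i$-th node, the curve $C_S$ is \'etale-locally given by $zz'=t_i$. We will freely replace $S$ by an \'etale neighborhood of $C_0$. Over $S^\circ:=\{t_1\cdots t_m\neq0\}$, the map $c$ is an isomorphism.

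Over $\{t_i=0\}$, the $i$-th node cuts the curve in two. Let $E_i$ be the part contracted by $c$. It is a prime divisor on the regular scheme $C_S$. Its equation is $z$ at the $i$-th node, and $t_i$ at its other points.

The canonical section of $\omega_{C/X}$ is invertible away from the $E_i$, so its divisor is a linear combination of them. The degree of $\CO(E_j)$ on $E_i\cap C_0$ is $-\delta_{ij}$.

\ssec{The toric model}

\sssec{}
For $\epsilon\in\{0,1\}$, let $\fA_\epsilon$ be the stack of triples $(C,\CP_T,s)$, where $C\in\fM$, $\CP_T$ is a $T$-bundle on $C$, and $s$ is a collection of sections
$$s_\alpha\in H^0\bigl(C,\alpha(\CP_T)\otimes\omega_{C/X}^{\otimes\epsilon}\bigr),\qquad\alpha\in I.$$
Let $o:\pt\to\fA_\epsilon$ be the point at which $C=X$, the bundle $\CP_T$ is trivial, and all $s_\alpha$ equal $1$.

\begin{prop} \label{p:model}
The sheaf $o_!(\sfe)$ on $\fA_\epsilon$ is acyclic.
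\end{prop}

We will show that in suitable charts, $o$ is a smooth base change of a map as in \lemref{l:toric}, followed by a closed embedding.

\sssec{}
Fix $C_0\in\fM(k)$ and a $T$-bundle $\CP_0$ on it, and take $S$ as in \secref{sss:chart}. Let $-\mu_i$ be the degree of $\CP_0$ on $E_i\cap C_0$. Then $\CP_0(-\sum\mu_iE_i)$ has degree zero on all contracted components, so it is pulled back from $X$.

Let $\on{Pic}_T$ be the scheme of $T$-bundles on $X$ trivialized at $x$. The rule
$$\CP\mapsto(c^*\CP)\bigl(\textstyle\sum\mu_iE_i\bigr)$$
defines a map from $S\times\on{Pic}_T$ to the stack of pairs $(C,\CP_T)$. It is smooth, because $Rc_*\CO_C=\CO_X$, and its image contains $(C_0,\CP_0)$. Let $\CV$ be the pullback of $\fA_\epsilon$ along this map; it is a scheme, affine over $S\times\on{Pic}_T$. Such charts cover the special fiber of $\fA_\epsilon$, so it suffices to prove the proposition on $\CV$.

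\sssec{}
Let $\CV_0\subset\CV$ be the closed subscheme lying over the origin of $\on{Pic}_T$. It classifies a point of $S$ together with sections $s_\alpha$ of line bundles
$$\CO(D_\alpha),\qquad D_\alpha=\textstyle\sum_ia_{\alpha,i}E_i,\quad a_{\alpha,i}\in\mathbb Z.$$
The base change of $o$ to $\CV$ is the map
\begin{equation} \label{e:o chart}
S^\circ\times T\to\CV_0,\qquad(b,u)\mapsto\bigl(b,\ s_\alpha=\alpha(u)\cdot1\bigr),
\end{equation}
where $1$ is the canonical rational section of $\CO(D_\alpha)$.

Let $H:=\BG_m^m\times T$, with coordinates $t_i$ and $u$. For each $\alpha\in I$ and each irreducible component $v$ of $C_0$, consider the character
$$y_{\alpha,v}:=\alpha(u)\prod_{i:\,v\subset E_i}t_i^{a_{\alpha,i}}.$$
Let $Q$ be the monoid generated by the $t_i$ and the $y_{\alpha,v}$, and put
$$S_Q:=S\times_{\BA^m}\Spec R_0[Q].$$
Then $S_Q$ is smooth over $\Spec R_0[Q]$, and $S^\circ\times T\to S_Q$ is the base change of $H\to\Spec R_0[Q]$. In view of \lemref{l:toric}, the proposition follows from the next lemma.

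\begin{lem}
The map \eqref{e:o chart} factors through a closed embedding $S_Q\to\CV_0$.
\end{lem}

\begin{proof}
The function $\alpha(u)$ is regular on $S_Q$, being $y_{\alpha,v}$ for the non-contracted component $v$. The $t_i$ are not zero-divisors on $S_Q$. So to define the map, we need only check that the section $\alpha(u)\cdot1$ of $\CO(D_\alpha)$ has no poles on the curve over $S_Q$. After shrinking $S$, it is enough to do this near the points of $C_0$.

Near a smooth point of a component $v$, the section is given by the function $y_{\alpha,v}$ in a local trivialization. Suppose that the $i$-th node joins $v\not\subset E_i$ to $w\subset E_i$. Near this node, the section is given by
$$y_{\alpha,v}\cdot z^{a_{\alpha,i}}=y_{\alpha,w}\cdot(z')^{-a_{\alpha,i}}.$$
The left-hand side is regular if $a_{\alpha,i}\geq0$, and the right-hand side is regular otherwise. Thus we get a map $S_Q\to\CV_0$ of affine $S$-schemes.

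For each $v$, choose a section of $C_S\to S$ through a smooth point of $v$. Evaluation of $s_\alpha$ along this section is a function on $\CV_0$, whose pullback to $S_Q$ is $y_{\alpha,v}$. These functions generate $\CO(S_Q)$ over $\CO(S)$, so the map is a closed embedding.
\end{proof}

\ssec{Stable maps}

\sssec{}
Let $G'$ be a split reductive group acting on a smooth projective $R_0$-scheme $Y$ that has an equivariant ample line bundle. Let $\ol\fM(Y,G')$ be the stack of triples: a $G'$-bundle $\CP$ on $X$, a curve $C\in\fM$, and a stable map $C\to Y_\CP$ over $X$. We need three facts.

\smallskip

\noindent(M1) Locally on the target, $\ol\fM(Y,G')\to\Bun_{G'}$ is a disjoint union of proper morphisms with finite diagonal. Indeed, stable maps of fixed genus and degree to a projective scheme over a Noetherian base form a proper Artin stack with finite diagonal \cite[Theorem 2.8]{AO}. Having degree one over $X$ is an open and closed condition.

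\smallskip

\noindent(M2) The map from $\ol\fM(Y,G')$ to the stack of pairs $(C\in\fM,\ C\to Y/G')$ is formally \'etale. Indeed, stability is an open condition, and since $Rc_*\CO_C=\CO_X$, deformations of $\CP$ are the same as deformations of $c^*\CP$.

\smallskip

\noindent(M3) Let $\CY\to\CY'$ be a smooth map of stacks whose relative tangent complex is a vector bundle placed in degree $-1$. Then the stack of pairs $(C,\ C\to\CY)$ is formally smooth over the stack of pairs $(C,\ C\to\CY')$. Indeed, the obstructions lie in $H^2$ of a quasi-coherent sheaf on a curve.

\ssec{The diagonal}

\sssec{}
Let $Y$ be the wonderful compactification of $G_{\on{ad}}$ over $R_0$, see \cite{St,Li}. It is smooth and projective, it carries an action of $G\times G$, and its anticanonical bundle is ample. The big cell $N\times\BG_m^I\times N^-\subset G_{\on{ad}}$ extends to an open subscheme
$$\Omega=N\times\BA^I\times N^-\subset Y,$$
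whose translates cover $Y$.

\sssec{}
We need the non-degenerate locus $Y^+$ of Vinberg's monoid, and we recall how to construct it over $R_0$. Let $G^+:=(G\times T)/Z_G$, with $Z_G$ embedded diagonally. This is a $(G\times G)$-equivariant $T$-torsor over $G_{\on{ad}}$, equipped with the invariant map
$$a:G^+\to\BA^I,\qquad[\gamma,t]\mapsto(\alpha(t))_{\alpha\in I}.$$

Over the big cell, $G^+$ has the section $n\bar tn^-\mapsto[ntn^-,t]$. Use it to glue $G^+$ to $\Omega\times T$. The complement of $G_{\on{ad}}\cup\Omega$ has codimension at least $2$ in the regular scheme $Y$, so the result extends to a $T$-torsor $Y^+\to Y$.

The equivariant structure extends as well. Indeed, for each character of $T$ its divisor on $G\times G\times Y$ is pulled back from the boundary of $Y$, and restriction to $\{1\}\times Y$ shows that this divisor is zero.

\sssec{}
On $\Omega\times T$ we have $a(n,\xi,n^-,t)=(\xi_\alpha\cdot\alpha(t))_\alpha$. So $a$ extends to $Y^+$. On this open subscheme $a$ is smooth, and $B\times N^-$ acts simply transitively on its fibers.

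By translation, $a:Y^+\to\BA^I$ is smooth everywhere, $\fg\oplus\fg$ surjects onto its relative tangent bundle, and $a^{-1}(1,\dots,1)=G$. Hence the induced map
$$Y/(G\times G)\to\BA^I/T$$
satisfies the hypothesis of (M3). Its fiber over $(1,\dots,1)$ is $G/(G\times G)=\pt/G$.

\sssec{}
Put $\fD:=\ol\fM(Y,G\times G)$. Since $\fA_0$ is the stack of pairs $(C,\ C\to\BA^I/T)$, we have maps
$$\Bun_G\times\Bun_G\overset{\ol\Delta}\longleftarrow\fD\overset{\phi}\longrightarrow\fA_0.$$
By (M2) and (M3), $\phi$ is smooth. Its fiber over $o$ is $\Maps(X,\pt/G)=\Bun_G$, and $\ol\Delta$ restricts on this fiber to $\Delta$. By base change,
$$\Delta_!(\ue)\simeq\ol\Delta_!\,\phi^*(o_!\sfe).$$
This is acyclic by \propref{p:model}, (M1) and \lemref{l:push}.

\qed[\thmref{t:acycl}(a)]

\ssec{The Poincar\'e object}

\sssec{}
Put $\fB:=\ol\fM(G/B,G)$; this is the compactification studied in \cite{Ca}. A point of $\fB$ gives a $B$-bundle on $C$, and so a bundle for the quotient $B':=T\ltimes\BG_a^I$. A $B'$-bundle consists of a $T$-bundle $\CP_T$ and, for each $\alpha\in I$, a torsor $e_\alpha$ under $L_\alpha=\alpha(\CP_T)$. Let $\pi$ denote the projection from $C$ to the base.

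Let $\fW$ be the stack that classifies a point of $\fB$, a $T$-torsor $\tau$ on the base, and maps
$$s_\alpha:L_\alpha\to\alpha(\tau)\otimes\omega_C,\qquad\alpha\in I,$$
none of which vanishes identically on a geometric fiber of $\pi$. By Serre duality, $s_\alpha$ is the same as a \emph{surjection}
\begin{equation} \label{e:Serre}
R^1\pi_*(L_\alpha)\twoheadrightarrow\alpha(\tau).
\end{equation}
So $\fW$ is a $Z_G$-gerbe over $\prod_\alpha\mathbb P(R^1\pi_*L_\alpha)$, which is projective over $\fB$. Let $\ol{\mathsf p}:\fW\to\Bun_G$ be the projection. By (M1) and \lemref{l:push}, the functor $\ol{\mathsf p}_!$ preserves acyclicity.

\sssec{}
Define a map $\psi:\fW\to\fA_1\times\BA^I/T$ with components
$$\bigl(C,\ \tau\cdot\CP_T^{-1}\cdot c^*\rho(\omega_X),\ s\bigr)\qquad\text{and}\qquad\bigl(\tau,\ (s_\alpha(e_\alpha))_\alpha\bigr),$$
where $s_\alpha(e_\alpha)$ is the image of the class of $e_\alpha$ under \eqref{e:Serre}.

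We claim that $\psi$ is smooth. By (M2), and by (M3) applied to $\pt/B\to\pt/B'$, the stack $\fW$ is smooth over the stack of data $(C,\CP_T,e,\tau,s)$. The data $(C,\CP_T,\tau,s)$ form an open substack of $\fA_1\times\pt/T$. Over this open substack, the torsors $e$ form the vector bundle stack $\bigoplus_\alpha R\pi_*(L_\alpha)[1]$. Its map to $\bigoplus_\alpha\alpha(\tau)$ is linear and, by \eqref{e:Serre}, surjective. So it is smooth, and the claim follows.

\sssec{}
On the fiber of $\psi$ over $o\times\BA^I/T$, we have $C=X$ and $\CP_T\simeq\tau\cdot\rho(\omega_X)$, and the $s_\alpha$ are the induced isomorphisms. This fiber is therefore $\Bun_{N,\rho(\omega)}/T$, and its maps to $\Bun_G$ and $\BA^I/T$ are $\mathsf p$ and $\chi$. By base change,
$$\Poinc_R\simeq\ol{\mathsf p}_!\,\psi^*\bigl(o_!(\sfe)\boxtimes\exp_R\bigr).$$
This is acyclic by \propref{p:model}.

\qed[\thmref{t:acycl}(b)]

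\medskip

This completes the proof of \thmref{t:Sp}, and with it that of \thmref{t:main}.

\end{document}
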